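\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\p{\phi}
\def\po{\phi^\circ}
\def\pso{\psi^\circ}
\def\e{\varepsilon}
\def\de{\delta}
\def\pa{\partial}
\def\dist{\operatorname{dist}}
\def\Div{\operatorname{Div}}
\def\dv{\operatorname{div}}
\def\Te{T^{\mathrm{ext}}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minkowski flows with arbitrary mobility]{Minkowski flows with arbitrary mobility: well-posedness and the sharp localisation estimate}
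\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the anisotropic Minkowski flow at scale $r$ in $\R^N$, where the surface tension and the mobility are arbitrary, possibly crystalline, norms. We prove that the level set flow is well posed for all uniformly continuous initial data, and that as $r\searrow0$ every limit of weak superflows is a weak superflow of the local curvature motion. Our main result is that the nonlocal and the local level set solutions differ by at most $\omega(\kappa_Nr)$, at all points and all times, where $\omega$ is the modulus of continuity of the initial datum. The constant $\kappa_N$ is explicit, equals $1$ for $N\le7$, and is optimal in every dimension. The estimate follows from an exact correspondence: adding a Wulff shape of radius $\kappa_Nr$ turns a superflow of either motion into a superflow of the other.
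\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and let $\p,\psi$ be norms on $\R^N$, the surface tension and the mobility. We compare the anisotropic mean curvature flow
\beq\label{local}
V=-\psi(\nu)H^\p
\eeq
with the anisotropic Minkowski flow
\beq\label{nonlocal}
V=-\psi(\nu)\mathcal K_r^\p .
\eeq
Here $r>0$, and $\mathcal K^\p_r$ is the first variation of
\[
\mathrm{Per}_r^\p(E)=\frac1{2r}\int_{\R^N}\osc_{W_r(w)}\chi_E\,dw,\qquad W_r(w):=\{x:\po(x-w)\le r\}.
\]

For non-smooth $\p$, a distributional theory of \eqref{local} based on distance functions was built in \cite{CMP17,CMNP19}. It requires $\psi$ to be \emph{$\p$-regular}, that is, $\psi-\e_0\p$ must be convex for some $\e_0>0$. This excludes, for instance, a crystalline $\p$ with Euclidean mobility. For the remaining mobilities, solutions are defined in \cite{CMNP19,CMNP19b} as limits of solutions with $\p$-regular ones. A viscosity theory for purely crystalline $\p$ is given in \cite{GP18}.

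A regularised version of the isotropic Minkowski flow was introduced in \cite{CMP12}, and its convergence to mean curvature flow was shown in \cite{CDNP21}. The isotropic flow without regularisation was solved in \cite{CMR26}. The work closest to ours is that of Anastasi, Cagnetti and Morini \cite{ACM}. For $\p$-regular $\psi$, they prove that the level set flow of \eqref{nonlocal} is well posed when the initial sublevel sets have compact boundary. Their localisation theorem \cite[Theorem~5.1]{ACM} states that, again for $\p$-regular $\psi$, weak superflows of \eqref{nonlocal} subconverge as $r\searrow0$ to weak superflows of \eqref{local}, provided they are limits of minimising movements or satisfy a uniform bound $(\mathfrak D)$ on the nonlocal divergences. They show that $(\mathfrak D)$ is automatic in the Euclidean case. The convergence is obtained by compactness, and we know of no rate for it, even in that case.

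This paper has two aims. The first is to remove all of these hypotheses: $\p$-regularity, compactness of the boundaries, variationality and $(\mathfrak D)$. The second is to determine the size of the localisation error. Set $n:=N-1$ and
\beq\label{kappa}
\kappa_N:=\max\Big\{1,\ \sup_{0<a<1}\Big(\frac1a-\frac{2n}{(1+a)^n-(1-a)^n}\Big)\Big\}.
\eeq
Then $\kappa_N=1$ exactly when $N\le7$, and $\kappa_N/N$ tends to $0.235\ldots$ as $N\to\infty$. Let $u_r$ and $u$ be the level set solutions of \eqref{nonlocal} and \eqref{local} with the same uniformly continuous datum, and let $\omega$ be the modulus of continuity of this datum with respect to $\po$. Theorem~\ref{main} asserts that, for all norms $\p,\psi$ and all $r>0$,
\beq\label{intro estimate}
\sup_{\R^N\times[0,\infty)}|u_r-u|\le\omega(\kappa_Nr),
\eeq
and that in no dimension can $\kappa_N$ be replaced by a smaller constant. The estimate holds through singularities and fattening, and does not deteriorate with time.

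\medskip

We now outline the argument. Section~\ref{sec:curv} contains its geometric core. Dilating a set by a Wulff shape lowers its curvature, as in the Heintze--Karcher comparison \cite{HK}. We show that at radius $\kappa_Nr$ this gain absorbs the whole excess of $\mathcal K_r^\p$ over $H^\p$, however large the principal curvatures are.

In Section~\ref{sec:flow} we treat \eqref{local} and \eqref{nonlocal} together, regarding the former as the case $r=0$. We use the weak formulation of \cite{CMP17,CMNP19,ACM} with one requirement deleted, namely the upper bound on the divergence of the Cahn--Hoffman field. This bound is the reason for assuming $\p$-regularity in those papers, where it enters both comparison and passage to the limit. We prove comparison without it (Theorem~\ref{comparison}) by doubling the time variable, in the manner of Kru\v zkov and Otto \cite{Otto}, and using a chain rule of Alt--Luckhaus type \cite{AL}. We prove stability without it (Theorem~\ref{stability}) by combining the first moments introduced in \cite{ACM} with the time regularisation of Landes \cite{Landes}. Well-posedness follows (Theorem~\ref{levelset}). For $r=0$ this characterises the solutions by approximation of \cite{CMNP19} by a distributional inequality. For $\p$-regular $\psi$ the deleted bound can always be recovered (Proposition~\ref{barrier}), so in that case our superflows are exactly those of \cite{CMNP19,ACM}.

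In Section~\ref{sec:asym} we prove \eqref{intro estimate} and the correspondence between the two motions (Theorem~\ref{transfer}), and we give the examples that show optimality.

\section{Preliminaries}\label{sec:prel}

We write $\po,\pso$ for the polar norms and $W_r:=W_r(0)$. All distances, denoted by $\dist$, are measured with $\pso$, and $\dist(x,\emptyset)=+\infty$. Convergence of sets is Kuratowski convergence (of their closures). A norm is \emph{smooth and elliptic} if its square is $C^\infty$ with positive definite Hessian away from $0$. Such norms are dense among all norms.

A \emph{field at scale $r>0$} is a weakly measurable family $z=(z_w)_{w\in\R^N}$ of positive measures on $W_r\times W_r$ of mass at most one. A field at scale $0$ is a measurable $z:\R^N\to\R^N$ with $\po(z)\le1$. For Lipschitz $\eta$ and $r>0$ set
\[
z\cdot\nabla_r\eta\,(w):=\frac1{2r}\int\big(\eta(w+x)-\eta(w+y)\big)\,dz_w(x,y),\qquad |\nabla_r\eta|(w):=\frac1{2r}\osc_{W_r(w)}\eta .
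\]
For $r=0$ set $z\cdot\nabla_0\eta:=z\cdot\nabla\eta$ and $|\nabla_0\eta|:=\p(\nabla\eta)$. In both cases $|z\cdot\nabla_r\eta|\le|\nabla_r\eta|$, and we define
\[
\langle\Div_rz,\eta\rangle:=-\int z\cdot\nabla_r\eta\,dw .
\]
Following \cite{CMR26,ACM}, $z$ is a \emph{Cahn--Hoffman field} for a Lipschitz function $u$ if $z\cdot\nabla_ru=|\nabla_ru|$ a.e. For $r=0$ this means $z\in\pa\p(\nabla u)$. For $r>0$ we may add to $z_w$ a multiple of $\de_{(0,0)}$ and assume that it is a probability measure. The condition then says that, for $z_w$-a.e.\ $(x,y)$, the points $w+x$ and $w+y$ are a maximum and a minimum point of $u$ on $W_r(w)$. Hence $z$ is also a Cahn--Hoffman field for $u^+$. Exchanging $x$ and $y$ gives a Cahn--Hoffman field for $-u$ with the opposite divergence.

In particular, any Borel selections $\overline m(w)$, $\underline m(w)$ of maximum and minimum points of $u$ on $W_r(w)$ define a Cahn--Hoffman field, with
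\beq\label{marginals}
\Div_rz=\frac{\underline\mu-\overline\mu}{2r},\qquad\underline\mu(A):=|\underline m^{-1}(A)|,\quad\overline\mu(A):=|\overline m^{-1}(A)| .
\eeq

Let $\eta_\e$ be the rescalings of a standard mollifier, supported in $\{\pso<\e\}$. The function $|\nabla_r\eta_\e|$ is supported in a set of measure $C(\e+r)^N$ and is bounded by $C\e^{-N}(\e+r)^{-1}$. Thus every field satisfies
\beq\label{Gamma}
|\eta_\e*\Div_rz|\le\Gamma(\e):=C\e^{-1}(1+r/\e)^{N-1}.
\eeq
We fix a function $\varpi(s):=C'\big(s^{1/2}+(r^{N-1}s)^{1/(N+1)}\big)$, with $C'$ so large that
\beq\label{varpi}
s\,\Gamma(\e)\le\e\qquad\text{for }\e=\varpi(s)/4 .
\eeq
The constants $C,C'$ depend only on $N$ and on the constants of equivalence of $\p,\psi$ with the Euclidean norm.

Part (i) of the next lemma is the usual monotonicity of Cahn--Hoffman fields, cf.\ \cite[Lemma~3.7]{CMR26}. Part (ii) will allow us to handle unbounded sets. Put $\varrho_\mu(x):=\exp(-\mu\sqrt{1+|x|^2})$ and $p:=2N^2$.

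\begin{lemma}\label{monotone}
Let $z^a,z^b$ be Cahn--Hoffman fields at scale $r\ge0$ for Lipschitz functions $a,b$. Let $q=G(a,b)$, where $G$ is $C^1$ and non-increasing in each variable.
\begin{itemize}
\item[(i)] We have $z^a\cdot\nabla_rq+z^b\cdot\nabla_rq\le0$ a.e.
\item[(ii)] If $q=q_0^p$, where $q_0:\R^N\to[0,1]$ is $L$-Lipschitz, then for $0<\mu\le1$
\[
\langle\Div_rz^a+\Div_rz^b,\varrho_\mu q\rangle\ge-C\mu^{1/2}\int\varrho_\mu q-C\mu,\qquad C=C(N,\p,r,L).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $r=0$, both $(z^a+z^b)\cdot\nabla a$ and $(z^a+z^b)\cdot\nabla b$ are non-negative, and the chain rule applies. For $r>0$, note that on $W_r(w)$ the value of $q$ at a maximum point of $a$ does not exceed its value at a minimum point of $b$. The same is true with $a$ and $b$ exchanged. Add these two inequalities and integrate against $z^a_w\otimes z^b_w$.

(ii) Let $q^*(w):=\max_{W_r(w)}q$. For any field, $|z\cdot\nabla_r(\varrho_\mu q)-\varrho_\mu\,z\cdot\nabla_rq|\le C\mu\varrho_\mu q^*$. By (i), the left-hand side in (ii) is therefore at least $-C\mu\int\varrho_\mu q^*$. Let $0<\lambda\le1$. If $q_0(x)\ge\lambda$, then $q_0\ge q_0(x)/2$ on $B_{\lambda/2L}(x)$. Hence $q^*(w)\le\lambda^p+C\lambda^{-N}\int_{B_C(w)}q$, and
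\[
\mu\int\varrho_\mu q^*\le C\mu^{1-N}\lambda^p+C\mu\lambda^{-N}\int\varrho_\mu q .
\]
Take $\lambda=\mu^{1/(2N)}$.
\end{proof}

\section{The nonlocal curvature of dilated sets}\label{sec:curv}

The constant \eqref{kappa} comes from the following inequality.

\begin{lemma}\label{algebra}
Let $r>0$, $R\ge\kappa_Nr$, and let $k_1,\dots,k_n\in\R$ satisfy $1+Rk_i>0$. Then
\beq\label{key}
\frac{\prod_i(1+(R+r)k_i)_+-\prod_i(1+(R-r)k_i)}{2r\prod_i(1+Rk_i)}\le\sum_ik_i .
\eeq
\end{lemma}

\begin{proof}
Set $\kappa:=R/r\ge1$ and $a_i:=rk_i/(1+Rk_i)<1/\kappa$. Then \eqref{key} reads
\[
\prod_i(1+a_i)_+-\prod_i(1-a_i)\le2\sum_i\frac{a_i}{1-\kappa a_i}.
\]
Define $a<1/\kappa$ by $(1-a)^n=\prod_i(1-a_i)$. The inequality between geometric and arithmetic means gives $\prod_i(1+a_i)_+\le(1+a)_+^n$. With $\ell_i:=\log(1-a_i)$ we have
\[
\frac{a_i}{1-\kappa a_i}=\frac1\kappa\Big(\frac1{\kappa e^{\ell_i}-(\kappa-1)}-1\Big),
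\]
and this is convex in $\ell_i$, as one sees by expanding in powers of $e^{-\ell_i}$. By Jensen's inequality, it suffices to prove
\[
(1+a)_+^n-(1-a)^n\le\frac{2na}{1-\kappa a}.
\]
For $0<a<1/\kappa$ this follows from $\kappa\ge\kappa_N$. For $-1\le a\le0$ the left-hand side is at most $2na\le2na/(1-\kappa a)$. For $a<-1$ it is at most $-2^n\le-2n$, while the right-hand side exceeds $-2n$.
\end{proof}

\begin{remark}\label{values}
Let $S(a):=\frac12\big((1+a)^n-(1-a)^n\big)$. Then $\kappa_N=1$ if and only if $(1-a)S(a)\le na$ on $(0,1)$. For $n\le6$ this reads $(1-a)\big(\binom n3a+\binom n5a^3\big)\le n$, which holds because $a(1-a)\le\frac14$ and $a^3(1-a)\le\frac18$. For $n\ge7$ it fails at $a=\frac12$. Moreover $S(a)\le\sinh(na)$, and $S(x/n)\to\sinh x$ as $n\to\infty$. Hence, with $c_*:=\sup_{x>0}(1/x-1/\sinh x)=0.235\ldots$, we have $\kappa_N\le\max\{1,c_*n\}$ and $\kappa_N/N\to c_*$.
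\end{remark}

In the rest of this section $\p$ is smooth and elliptic. Where a function $f$ is smooth and $\nabla f\neq0$, set
\[
\xi_f:=\nabla\p(\nabla f),\qquad H_f:=\dv\xi_f,\qquad T_s(y):=y+s\xi_f(y).
\]
The matrix $D\xi_f=D^2\p(\nabla f)D^2f$ has real eigenvalues $k_1,\dots,k_n,0$. Thus $H_f=\sum_ik_i$ and $\det DT_s=\prod_i(1+sk_i)$.

\begin{lemma}\label{second}
Let $s>0$, and let $y$ be a local minimum point of $f$ on $W_s(x)$, with $f$ smooth near $y$ and $\nabla f(y)\ne0$. Then $x=T_s(y)$ and $1+sk_i(y)\ge0$ for all $i$. For $f+\e|\cdot-y|^2$ with $\e>0$, the corresponding inequalities are strict.
\end{lemma}

\begin{proof}
The first claim is Lagrange's rule. Let $\zeta_0:=\nabla f(y)$ and $M:=D^2\p(\zeta_0)$. The function $\zeta\mapsto f(x-s\nabla\p(\zeta))$ has a local minimum at $\zeta_0$. By homogeneity $D^3\p(\zeta_0)[\zeta_0]=-M$, so its Hessian there is $s(M+sM\,D^2f(y)M)$. Hence $I+sM^{1/2}D^2f(y)M^{1/2}\ge0$. This matrix is the identity on $\ker M$, and it becomes positive definite after adding $2s\e M$.
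\end{proof}

\begin{proposition}\label{dilation}
Let $r>0$ and $R\ge\kappa_Nr$. Let $f(x,t)$ be continuous for $t$ near $t_0$, Lipschitz in $x$, and smooth near $(x_0,t_0)$ with $\nabla f(x_0,t_0)\neq0$. Assume that $x_0$ is the only minimum point of $f(\cdot,t_0)$ on $W_R(p_0)$, and that $1+Rk_i(x_0,t_0)>0$ for all $i$. Set
\[
b(x,t):=\min_{W_R(x)}f(\cdot,t).
\]
Then, for $(x,t)$ in an open neighbourhood $U$ of $(p_0,t_0)$, the minimum is attained at a single point $Y(x,t)$, the functions $Y$ and $b$ are smooth, and $b_t=f_t(Y,t)$. Moreover, for each $t$ near $t_0$, $b(\cdot,t)$ has a Cahn--Hoffman field $z^b$ at scale $r$ with
\[
\Div_rz^b\le H_f(Y,t)\qquad\text{in }U_t:=\{x:(x,t)\in U\}.
\]
\end{proposition}

\begin{proof}
For $s=R$ and $s=R-r$, the map $(y,t)\mapsto(T_s(y),t)$ is a diffeomorphism on a neighbourhood of $(x_0,t_0)$, on which we may also assume $1+Rk_i>0$. If $U$ is small, all minimum points lie in this neighbourhood. Lemma~\ref{second} then gives $Y=T_R^{-1}(x)$. Since $b(x,t')\le f(Y(x,t),t')$ with equality at $t'=t$, we get $b_t=f_t(Y,t)$.

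We fix $t$, omit it, and use \eqref{marginals}. Let $A\subset U_t$ be a Borel set and let $\underline m$ be any Borel selection. If $\underline m(w)=x\in A$, then $y=Y(x)$ minimises $f$ on $W_{R+r}(w)$. By Lemma~\ref{second}, $w=T_{R+r}(y)$ and $1+(R+r)k_i(y)\ge0$ for all $i$. The area formula yields
\[
\underline\mu(A)\le\int_{Y(A)}\prod_i(1+(R+r)k_i)_+\,dy .
\]
Next let $x\in U_t$, $y=Y(x)$ and $w=T_{R-r}(y)$. Every $x'\in W_r(w)$ satisfies $y\in W_R(x')$, and so $b(x')\le f(y)=b(x)$. As $x\in W_r(w)$ and $x\mapsto w$ is injective, we may choose $\overline m(w):=x$ for these $w$, and any Borel selection elsewhere. Then
\[
\overline\mu(A)\ge\int_{Y(A)}\prod_i(1+(R-r)k_i)\,dy .
\]
Since $dx=\prod_i(1+Rk_i)\,dy$, Lemma~\ref{algebra} concludes the proof.
\end{proof}

\section{The Minkowski flow with arbitrary mobility}\label{sec:flow}

In this section $\p$ and $\psi$ are arbitrary norms.

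\subsection{The generalised ROF problem}
Let $r,h>0$ and let $g$ be Lipschitz with $\psi(\nabla g)\le1$. By \cite[Theorem~4.3]{ACM}, there are a Lipschitz function $u$ with $\psi(\nabla u)\le1$ and a Cahn--Hoffman field $z$ for $u$ such that
\beq\label{ROF}
-h\Div_rz+u=g .
\eeq
Mollifying \eqref{ROF} and using \eqref{Gamma} and \eqref{varpi}, we get
\beq\label{ROFclose}
|u-g|\le\inf_{\e>0}\big(2\e+h\Gamma(\e)\big)\le\varpi(h).
\eeq
Uniqueness is proved in \cite{ACM} for coercive $g$. In fact it always holds.

\begin{proposition}\label{ROFcomp}
Let $u_1,u_2$ be Lipschitz solutions of \eqref{ROF} with Lipschitz data $g_1\le g_2$. Then $u_1\le u_2$.
\end{proposition}

\begin{proof}
The functions $a:=u_2$ and $b:=-u_1$ have Cahn--Hoffman fields with $h(\Div_rz^a+\Div_rz^b)\le a+b$. Fix $\theta>0$ and a smooth non-increasing $G_0:\R\to[0,1]$ with bounded derivative and $\{G_0>0\}=(-\infty,-\theta)$. Lemma~\ref{monotone}(ii) with $q_0=G_0(a+b)$ gives $(\theta/h-C\mu^{1/2})\int\varrho_\mu q\le C\mu$. Letting $\mu\to0$ we find $q=0$, that is, $u_2-u_1\ge-\theta$.
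\end{proof}

\subsection{Weak formulation of the flow}

\begin{definition}\label{def}
Let $r\ge0$. A closed set $E\subset\R^N\times[0,\infty)$ with time slices $E(t)$ is a \emph{weak superflow at scale $r$} with initial datum $E^0$ if:
\begin{itemize}
\item[(a)] $E(0)\subset E^0$;
\item[(b)] $E(s)\to E(t)$ as $s\nearrow t$, for all $t>0$;
\item[(c)] $E(t)=\emptyset$ implies $E(s)=\emptyset$ for all $s>t$;
\item[(d)] with $\Te:=\inf\{t:E(t)=\emptyset\}$, the function $d(x,t):=\dist(x,E(t))$ is locally integrable in $\R^N\times(0,\Te)$, and there is a measurable family of Cahn--Hoffman fields $z(\cdot,t)$ for $d(\cdot,t)$ at scale $r$ such that
\beq\label{super}
\pa_td\ge\Div_rz\qquad\text{in }\mathcal D'\big((\R^N\times(0,\Te))\setminus E\big).
\eeq
\end{itemize}
A continuous function $u$ with $u(\cdot,0)=u^0$ is a \emph{level set solution at scale $r$} if $\{u\le\lambda\}$ and $\{u\ge\lambda\}$ are weak superflows for a.e.\ $\lambda\in\R$.
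\end{definition}

The definitions in \cite[Definitions~2.1 and~4.12]{ACM}, which follow \cite{CMP17,CMNP19,CMR26}, require in addition that
\beq\label{extra}
\Div_rz\le c(\de)\quad\text{in }\{d>\de\},\qquad\text{for every }\de>0 .
\eeq
For $r>0$ they also require a uniform one-sided continuity in time, which is automatic by the next lemma. Note that $d$ is lower semicontinuous because $E$ is closed, and that (b) means that each $d(x,\cdot)$ is left continuous.

\begin{lemma}\label{time}
Every weak superflow satisfies $d(x,t+s)\ge d(x,t)-\varpi(s)$ for all $x$ and all $t,s\ge0$.
\end{lemma}

\begin{proof}
Let $s>0$ and $\e:=\varpi(s)/4$. We may assume $t<\Te$ and $d(x,t)>4\e$. Let $t_1$ be the supremum of the times $t'\le\min\{t+s,\Te\}$ such that $d(x,\cdot)>\e$ on $[t,t']$. By lower semicontinuity, $t_1>t$. By \eqref{super} and \eqref{Gamma}, the function $m(t'):=(\eta_\e*d(\cdot,t'))(x)$ satisfies $m'\ge-\Gamma(\e)$ in $\mathcal D'(t,t_1)$. It is left continuous and lower semicontinuous, so $m\ge m(t)-\e$ on $(t,t_1)$ by \eqref{varpi}. Hence $d(x,\cdot)\ge d(x,t)-3\e>\e$ on $(t,t_1]$. This forces $t_1=\min\{t+s,\Te\}$, and the claim follows because $d=+\infty$ after $\Te$.
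\end{proof}

In particular, $d$ is locally bounded in $\R^N\times[0,\Te)$. The following chain rule needs no further regularity in time.

\begin{lemma}\label{chain}
Let $E$ be a weak superflow and let $\Omega\subset\R^N\times(0,\infty)$ be open. Let $P=P(\alpha,x,t)\ge0$ be defined on $[0,\infty)\times\Omega$, convex in $\alpha$ and zero for $\alpha\ge\alpha_0$. Assume that $P$ and $P_\alpha$ are locally Lipschitz and that $P_t$ is continuous. If $q:=-P_\alpha(d,x,t)$ has compact support in $\Omega\setminus E$, then
\[
\int\langle\Div_rz(\cdot,t),q(\cdot,t)\rangle\,dt\le\iint_\Omega P_t(d,x,t)\,dx\,dt ,
\]
where all integrands are taken to be zero when $d=+\infty$.
\end{lemma}

\begin{proof}
Where $q=0$ we have $P(d,x,t)=0$, and hence $P_t(d,x,t)=0$. So neither side changes if $P$ is multiplied by a cut-off in $\Omega$ equal to $1$ near $\operatorname{supp}q$. Moreover $(\chi P)_t\le\chi P_t$ for non-increasing cut-offs $\chi(t)\nearrow\chi_{(0,\Te)}$. We may thus assume that $P$ is compactly supported, and supported in $\{t<\Te\}$.

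For small $h$, the function $q_h(x,t):=\frac1h\int_t^{t+h}q(x,s)\,ds\ge0$ is Lipschitz and supported away from $E$. It can therefore be used in \eqref{super}. Together with the convexity of $P$, this gives
\begin{align*}
\int\langle\Div_rz,q_h\rangle\,dt&\le\iint q(x,t)\,\frac{d(x,t)-d(x,t-h)}h
\le\iint\frac{P(d(x,t-h),x,t)-P(d(x,t),x,t)}h\\
&=\iint\frac{P(d(x,t),x,t+h)-P(d(x,t),x,t)}h .
\end{align*}
As $h\to0$ we have $\nabla q_h\to\nabla q$ in $L^1$, and $q_h(\cdot,t)\to q(\cdot,t)$ uniformly for a.e.\ $t$. We can thus pass to the limit, for $r=0$ as well as for $r>0$.
\end{proof}

\subsection{The comparison principle}

\begin{theorem}\label{comparison}
Let $E,F$ be weak superflows at the same scale $r\ge0$. If $\dist(E(0),F(0))\ge\Delta>0$, then $\dist(E(t),F(t))\ge\Delta$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Fix $T>0$ with $\varpi(T)\le\Delta/4$. By iteration it is enough to consider $t<T$. Put
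\[
a(x,t):=\dist(x,E(t)),\qquad b(x,s):=\dist(x,F(s)),\qquad D(t,s):=\dist(E(t),F(s)).
\]
Lemma~\ref{time} gives $D(t,s)\ge\Delta-\varpi(t)-\varpi(s)\ge\Delta/2$ on $[0,T]^2$. Suppose that $D(\bar t,\bar t)=\Delta-4\gamma$ for some $\bar t<T$ and $\gamma>0$.

\smallskip\noindent\textbf{Step 1: localisation.}
Choose $\theta,\tau>0$ with $2\theta/(T-\bar t)\le\gamma$ and $\varpi(s)\le\gamma+s^2/(2\tau)$ on $[0,T]$. On $[0,T)^2$ set
\[
\pi(t,s):=\frac{(t-s)^2}{2\tau}+\frac\theta{T-t}+\frac\theta{T-s},\qquad L_0:=\max_{\{\pi\le\Delta\}}\big(|\pi_t|+|\pi_s|\big).
\]
Then choose $\e\in(0,1)$ with $\e\Delta\le\gamma$ and $\e L_0\le\theta/T^2$, and define
\[
A(\alpha):=\alpha+\e\big(\sqrt{1+\alpha^2}-1\big),\qquad\Phi(x,t,s):=A(a(x,t))+A(b(x,s))+\pi(t,s).
\]
The function $\Phi$ is lower semicontinuous on $\R^N\times[0,T)^2$. By convexity, $\inf_x\Phi=2A(D/2)+\pi$. Evaluating at $(\bar t,\bar t)$, we get $m:=\inf\Phi\le\Delta-2\gamma$.

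Fix $0<\sigma<\min\{1,\gamma,A(\Delta/2)-2A(\Delta/4)\}$ and let $Z:=\{\Phi\le m+\sigma\}$. On $Z$ we have $\pi\le\Delta$ and
\[
\Delta-\varpi(t)-\varpi(s)+\frac{(t-s)^2}{2\tau}\le m+\sigma<\Delta-\gamma .
\]
By the choice of $\tau$, the pair $(t,s)$ therefore stays in a compact subset of $(0,T)^2$. If $a=0$ or $b=0$, then
\[
\Phi\ge A(D)+\pi\ge m+A(D)-2A(D/2)>m+\sigma,
\]
because $D\mapsto A(D)-2A(D/2)$ is increasing. Hence $a,b>0$ on the closed set $Z$.

\smallskip\noindent\textbf{Step 2: doubling the time variable.}
Let $q:=(m+\sigma-\Phi)_+^p$. For fixed $s$, we apply Lemma~\ref{chain} to $E$ with
\[
P(\alpha,x,t):=\varrho_\mu(x)\int_\alpha^\infty\big(m+\sigma-A(\beta)-A(b(x,s))-\pi(t,s)\big)_+^p\,d\beta .
\]
The weight $\varrho_\mu$ is admissible, by a cut-off in $x$ and dominated convergence. Since $1-\e\le1/A'\le1$, we have $P_t(a,x,t)\le(-\pi_t+\e|\pi_t|)\varrho_\mu q$. We argue symmetrically for $F$ with $t$ fixed, integrate in the remaining variable, and add. As $\pi_t+\pi_s\ge2\theta/T^2$, we obtain
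\[
\iint\langle\Div_rz^a(\cdot,t)+\Div_rz^b(\cdot,s),\varrho_\mu q\rangle\,dt\,ds\le-\frac\theta{T^2}\iiint\varrho_\mu q .
\]
By Lemma~\ref{monotone}(ii), the left-hand side is at least $-C\mu^{1/2}\iiint\varrho_\mu q-C\mu$. Letting $\mu\to0$, we find $q=0$ a.e. However, $q$ is positive at some point, and then on a set of positive measure by left continuity in $t$ and $s$. This is a contradiction.
\end{proof}

\subsection{Stability}
We begin with a version of the compactness argument of \cite[Proposition~4.4]{CMP17}.

\begin{lemma}\label{helly}
Let $\psi_j\to\psi$ be norms, $h_j\to0$, and $E_j\to E$ in $\R^N\times[0,\infty)$. Assume that the $\pso_j$-distances $d_j(\cdot,t)$ from $E_j(t)$ satisfy $d_j(x,t+s)\ge d_j(x,t)-\varpi(s+h_j)$. Then $E$ satisfies {\rm(b)} and {\rm(c)}, and every point of $E(0)$ is a limit of points of $E_j(0)$. On compact subsets of $\R^N\times(0,\Te)$ the $d_j$ are uniformly bounded for large $j$. Finally, $d_j(\cdot,t)\to d(\cdot,t)$ locally uniformly for all but countably many $t\in(0,\Te)$.
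\end{lemma}

\begin{proof}
The convergence $E_j\to E$ means that $d(x,t)$ is the least value of $\liminf_jd_j(x,t_j)$ over all sequences $t_j\to t$. Taking an optimal sequence for a later time and using the hypothesis, we get
\[
d(x,t)\le\liminf_jd_j(x,t)\le\limsup_jd_j(x,t)\le d(x,t+s)+\varpi(s)\qquad(s>0).
\]
For $t=0$ the same argument also applies with $s=0$. Together with the lower semicontinuity of $d$, this gives (b), (c), the claim on $E(0)$ and the local bounds. For any function of $t$, the right lower limit exceeds the value at no more than countably many points. We apply this to $d(x,\cdot)$ for $x$ in a countable dense set, and conclude by equi-Lipschitz continuity in $x$.
\end{proof}

\begin{theorem}\label{stability}
Let $r_j\to r\ge0$, $\p_j\to\p$ and $\psi_j\to\psi$. Let $E_j$ be weak superflows for $(r_j,\p_j,\psi_j)$ with $E_j\to E$. Then $E$ is a weak superflow for $(r,\p,\psi)$. If for each $\de>0$ the bound \eqref{extra} holds for all large $j$ with the same $c(\de)$, then it holds for $E$.
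\end{theorem}

\begin{proof}
By Lemma~\ref{time}, Lemma~\ref{helly} applies, so only (d) has to be checked. In both cases below we find a field $z$ with $\Div_{r_j}z_j\to\Div_rz$ in distributions along a subsequence. Compact sets disjoint from $E$ are eventually disjoint from $E_j$, and compact subsets of $\{d>\de\}$ are eventually contained in $\{d_j>\de\}$. Hence \eqref{super} and \eqref{extra} pass to the limit, and it remains to prove the Cahn--Hoffman identity.

\smallskip\noindent\textbf{Case 1: $r>0$.}
Let $z$ be a weak-$*$ limit of the $z_j$, viewed as families of measures on a fixed compact set. It is a field at scale $r$. Since $d_j(\cdot,t)\to d(\cdot,t)$ locally uniformly for a.e.\ $t$, the identity $z_j\cdot\nabla_{r_j}d_j=|\nabla_{r_j}d_j|$ passes to the limit.

\smallskip\noindent\textbf{Case 2: $r=0$.}
As in \cite[Section~5]{ACM}, set $\hat z_j:=\frac1{2r_j}\int(x-y)\,dz_j$, or $\hat z_j:=z_j$ if $r_j=0$. Let $z$ be a weak-$*$ limit of $\hat z_j$. Then $\po(z)\le1$, and Taylor's formula gives $z_j\cdot\nabla_{r_j}v\overset*\rightharpoonup z\cdot\nabla v$ locally, for every smooth $v$.

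Let $\ell$ be a weak-$*$ limit of the bounded functions $\ell_j:=z_j\cdot\nabla_{r_j}d_j=|\nabla_{r_j}d_j|$. If $\po(\xi)<1$, then for large $j$
\[
\ell_j(w,t)\ge\frac{d_j(w+r_j\xi,t)-d_j(w-r_j\xi,t)}{2r_j},
\]
where the quotient is read as $\xi\cdot\nabla d_j$ if $r_j=0$. Hence $\ell\ge\xi\cdot\nabla d$ for all such $\xi$, that is, $\ell\ge\p(\nabla d)$. Since $\nabla d=0$ a.e.\ on $E$, it suffices to show that $\ell\le z\cdot\nabla d$ outside $E$.

Let $0\le\eta\in C_c^\infty((\R^N\times(0,\Te))\setminus E)$. Let $K\times J\subset\R^N\times(0,\Te)$ be a compact neighbourhood of its support. For $h>0$ define the locally Lipschitz function
\[
v^h(x,t):=\frac1h\int_0^te^{(s-t)/h}d(x,s)\,ds,\qquad\text{so that}\quad h\,v^h_t=d-v^h .
\]
Let $v$ be a space-time mollification of $v^h$, let $\sigma\in(0,1)$, and set
\[
e_j:=(v+\sigma-d_j)_+,\qquad\de_j(t):=\max_K|v-d_j|(\cdot,t).
\]
Below, $C$ does not depend on $j$, $h$, $\sigma$ or the mollification. Lemma~\ref{chain} with $P=\frac12\eta\,(v+\sigma-\alpha)_+^2$ gives, for large $j$,
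\[
-\iint z_j\cdot\nabla_{r_j}(\eta e_j)\le\iint\big(\tfrac12\eta_te_j^2+\eta v_te_j\big).
\]
On $K\times J$ we have $e_j\le\min\{C,\sigma+\de_j(t)\}$. Therefore
\[
-\iint\eta\,z_j\cdot\nabla_{r_j}e_j\le C\int_J(\sigma+\de_j)\,dt+\iint\eta v_te_j .
\]
At times when $\de_j\le\sigma$, we have $-e_j=d_j-v-\sigma$ on $K$. The remaining times have measure at most $\sigma^{-1}\int_J\de_j$, and $v,d_j,e_j$ are uniformly Lipschitz in $x$. Thus
\[
\iint\eta\,(\ell_j-z_j\cdot\nabla_{r_j}v)\le C\sigma+\frac C\sigma\int_J\de_j\,dt+\iint\eta v_te_j .
\]
We let $j\to\infty$ and then remove the mollification. Observe that
\[
v^h_t(v^h+\sigma-d)_+=v_t^h(\sigma-hv_t^h)_+\le\sigma v^h_t,\qquad\iint\eta v_t^h=-\iint\eta_tv^h\le C .
\]
Consequently
\[
\iint\eta\,(\ell-z\cdot\nabla v^h)\le C\sigma+\frac C\sigma\int_J\max_K|v^h-d|\,dt .
\]
By left continuity, $v^h(\cdot,t)\to d(\cdot,t)$ locally uniformly as $h\to0$, and so $\nabla v^h\overset*\rightharpoonup\nabla d$. Letting $h\to0$ and then $\sigma\to0$, we obtain $\iint\eta\,(\ell-z\cdot\nabla d)\le0$.
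\end{proof}

\subsection{Minimising movements}
Let $r,h>0$. We use the scheme of \cite{ATW,Chambolle} in the form given in \cite{ACM}. Start from a closed set $E_h^0$, and let $d^k:=\dist(\cdot,E_h^k)-\dist(\cdot,\R^N\setminus E_h^k)$. Let $(u^{k+1},z^{k+1})$ solve \eqref{ROF} with $g=d^k$, and set $E_h^{k+1}:=\{u^{k+1}\le0\}$. The sets $\emptyset$ and $\R^N$ are left unchanged, with $z^{k+1}:=0$. Finally put $E_h(t):=E_h^{[t/h]}$. By Proposition~\ref{ROFcomp}, the scheme is uniquely defined. Since $\psi(\nabla u^{k+1})\le1$,
\beq\label{ud}
d^{k+1}\ge u^{k+1}\ \text{ on }\{u^{k+1}>0\},\qquad d^{k+1}\le u^{k+1}\ \text{ on }\{u^{k+1}\le0\}.
\eeq
Moreover, for $\de\ge0$ and two discrete evolutions,
\beq\label{discrete comparison}
E_h^0+\{\pso\le\de\}\subset F_h^0\quad\Longrightarrow\quad E_h^k+\{\pso\le\de\}\subset F_h^k\ \text{ for all }k.
\eeq
Indeed, the inclusion at step $k$ gives $d^k_F\le d^k_E-\de$. Then $u^{k+1}_F\le u^{k+1}_E-\de$ by Proposition~\ref{ROFcomp}, and this gives the inclusion at step $k+1$.

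\begin{proposition}\label{scheme}
The distances from $E_h(t)$ and from $\R^N\setminus E_h(t)$ satisfy the hypothesis of Lemma~\ref{helly} with $h_j=h$. Every limit of $E_h$, or of its complement, along a sequence $h\to0$ is a weak superflow at scale $r$.
\end{proposition}

\begin{proof}
We treat $E_h$; the complement is handled by changing signs. Let $l\ge1$ and $\e:=\varpi(lh)/4$, and suppose $4\e<d^k(x)<\infty$. We claim that
\[
\eta_\e*d^{k+i}(x)\ge\eta_\e*d^k(x)-ih\Gamma(\e)\qquad(0\le i\le l).
\]
Assume this for some $i<l$, with $E_h^{k+i}\neq\emptyset$ (otherwise there is nothing to prove). By \eqref{ROF}, \eqref{Gamma} and \eqref{varpi},
\[
\eta_\e*u^{k+i+1}(x)\ge\eta_\e*d^k(x)-(i+1)h\Gamma(\e)\ge d^k(x)-2\e .
\]
Hence $u^{k+i+1}>0$ within distance $\e$ of $x$, and \eqref{ud} gives the claim for $i+1$. It follows that $d^{k+l}(x)\ge d^k(x)-\varpi(lh)$, which proves the first assertion.

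By \eqref{ROF} and \eqref{ud}, we have $h\Div_rz^{k+1}\le d^{k+1}-d^k$ outside $E_h^{k+1}$. Also, $z^{k+1}$ is a Cahn--Hoffman field for $(u^{k+1})^+$, which by \eqref{ROFclose} differs from $\dist(\cdot,E_h^k)$ by at most $\varpi(h)$. Using Lemma~\ref{helly}, we pass to the limit in both relations as in Case~1 of Theorem~\ref{stability}.
\end{proof}

\subsection{Level set flows}
Given $u^0$, let $E_{\lambda,h}$ be the discrete evolution of $\{u^0\le\lambda\}$, and set $w_h(x,t):=\inf\{\lambda:x\in E_{\lambda,h}(t)\}$.

\begin{theorem}\label{levelset}
Let $\p,\psi$ be norms, let $r\ge0$, and let $u^0$ be uniformly continuous on $\R^N$.
\begin{itemize}
\item[(i)] There is a unique level set solution $u(\cdot,t)=:S^r_tu^0$ at scale $r$. The map $S^r_t$ preserves order and commutes with translations, addition of constants and change of sign.
\item[(ii)] For every $\lambda$, the set $\{u\le\lambda\}$ is the largest weak superflow with initial datum $\{u^0\le\lambda\}$. The same holds for $\{u\ge\lambda\}$ and $\{u^0\ge\lambda\}$.
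\item[(iii)] Let $(r_j,\p_j,\psi_j)\to(r,\p,\psi)$, and let $u^0_j\to u^0$ locally uniformly with a common modulus of continuity. Then the corresponding solutions converge locally uniformly to $u$.
\item[(iv)] If $r>0$, then $w_h\to u$ locally uniformly as $h\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $u$ be a solution. By Theorem~\ref{stability}, $\{u\le\lambda\}$ and $\{u\ge\lambda\}$ are superflows for every $\lambda$, being decreasing limits of superflows. For $\lambda'>\lambda$, the sets $\{u^0\le\lambda\}$ and $\{u^0\ge\lambda'\}$ are a positive distance apart. By Theorem~\ref{comparison}, no superflow starting in the former ever meets $\{u\ge\lambda'\}$. This proves (ii), and with it uniqueness, monotonicity and the invariances in (i).

Let $\omega_\psi$ be the modulus of continuity of $u^0$ with respect to $\pso$. By the invariances, it is also a modulus for $u(\cdot,t)$. Lemma~\ref{time} then gives $|u(x,t+s)-u(x,t)|\le\omega_\psi(\varpi(s))$. In the same way, \eqref{discrete comparison} and Proposition~\ref{scheme} show that $w_h(\cdot,t)$ has modulus $\omega_\psi$, and that $|w_h(x,t+s)-w_h(x,t)|\le\omega_\psi(2\varpi(s+h))$. So in both (iii) and (iv), every sequence has a subsequence $v_j$ converging locally uniformly to a continuous function $v$.

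All but countably many $\lambda$ are not local extreme values of $v$. For such $\lambda$, any sets lying between $\{v_j<\lambda\}$ and $\{v_j\le\lambda\}$ converge to $\{v\le\lambda\}$, and their complements converge to $\{v\ge\lambda\}$. By Proposition~\ref{scheme} or Theorem~\ref{stability}, $v$ is a level set solution. In case (iv), this gives existence for $r>0$. Case (iii) with $r_j\searrow0$ then gives existence for $r=0$. Uniqueness yields convergence of the full sequences.
\end{proof}

\begin{remark}\label{same}
For $\p$-regular $\psi$, the level set solutions of \cite{CMNP19,ACM} satisfy Definition~\ref{def}, so they agree with ours. For general $\psi$, the solution of \eqref{local} in \cite{CMNP19} is by definition a limit of solutions with $\p$-regular mobilities. By (iii) it equals $S^0_tu^0$.
\end{remark}

For a closed set $K\neq\emptyset$ put $M^r_t(K):=\{S_t^r\dist(\cdot,K)\le0\}$, and let $M^r_t(\emptyset):=\emptyset$. By (ii), this is the largest superflow starting from $K$. The next result characterises superflows as set-theoretic subsolutions, in the spirit of Ilmanen \cite{Ilmanen}.

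\begin{proposition}\label{barrier}
Let $r\ge0$. A closed set $E\subset\R^N\times[0,\infty)$ is a weak superflow at scale $r$ if and only if
\beq\label{inclusion}
E(t+s)\subset M^r_s(E(t))\qquad\text{for all }t,s\ge0 .
\eeq
If $\psi$ is $\p$-regular, then every weak superflow admits a field satisfying both \eqref{super} and \eqref{extra}.
\end{proposition}

\begin{proof}
Necessity follows from maximality. Conversely, assume \eqref{inclusion}. For $\tau>0$ define $E^\tau(0):=E(0)$ and
\[
E^\tau(t):=M^r_{t-i\tau}(E(i\tau))\qquad\text{for }i\tau<t\le(i+1)\tau,\quad i=0,1,\dots
\]
Then $E\subset E^\tau$, and $E^\tau$ is closed and satisfies (b) and (c). Inequality \eqref{super} holds on each open time interval. To see that it holds across $t=i\tau$, multiply the test function by a cut-off in time vanishing near $i\tau$. The resulting boundary term has the favourable sign, since the distance is left continuous and lower semicontinuous. Thus $E^\tau$ is a superflow. By Lemma~\ref{time}, every point of $E^\tau(t)$ is within $\varpi(\tau)$ of $E(i\tau)$. Hence $E^\tau\to E$ as $\tau\to0$, and Theorem~\ref{stability} applies.

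Now let $\psi$ be $\p$-regular. The proof of \cite[Theorem~4.22]{ACM} shows that, for $r,\de>0$ and small $h$, one has $\Div_rz^{k+1}\le c(\de)$ on $\{d^k\ge\de\}$. The constant $c(\de)$ is independent of $k$ and of the initial set, and also of $r$ when $r$ is small. This bound is preserved in all the limits taken above. Hence \eqref{extra} holds, with constants independent of $K$, for every flow $M^r_t(K)$, including when $r=0$. It therefore holds for $E^\tau$, and finally for $E$.
\end{proof}

\section{Asymptotic behaviour as $r\to0^+$}\label{sec:asym}

Our main result is the following.

\begin{theorem}\label{main}
Let $\p,\psi$ be arbitrary norms on $\R^N$, let $u^0$ be uniformly continuous, and set
\[
\omega(s):=\sup\{|u^0(x)-u^0(y)|:\po(x-y)\le s\}.
\]
For every $r>0$, the level set solutions $u_r$ of \eqref{nonlocal} and $u$ of \eqref{local} with initial datum $u^0$ satisfy
\beq\label{rate}
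\sup_{\R^N\times[0,\infty)}|u_r-u|\le\omega(\kappa_Nr).
\eeq
For every $N\ge2$ and $r>0$, this statement becomes false if $\kappa_N$ is replaced by a smaller constant. For $N\le7$, the constant $\kappa_N=1$ is optimal for each individual pair $(\p,\psi)$.
\end{theorem}

At the level of sets we have an exact statement.

\begin{theorem}\label{transfer}
Let $\p,\psi$ be arbitrary norms and let $r>0$. If $E$ is a weak superflow of one of the motions \eqref{local}, \eqref{nonlocal}, then $t\mapsto E(t)+W_{\kappa_Nr}$ is a weak superflow of the other.
\end{theorem}

Before turning to the proofs, we record the unconditional form of \cite[Theorem~5.1]{ACM}.

\begin{corollary}\label{limit}
Let $\p,\psi$ be arbitrary norms and let $E^0$ be closed. For each $r>0$, let $E_r$ be any weak superflow of \eqref{nonlocal} with initial datum $E^0$. Then every sequence $r_j\searrow0$ has a subsequence along which $E_{r_j}$ converges to a weak superflow of \eqref{local} with initial datum $E^0$. If $\psi$ is $\p$-regular, the limit also satisfies \eqref{extra}, and so it is a weak superflow in the sense of \cite{CMNP19,ACM}.
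\end{corollary}

\begin{proof}
Closed sets are sequentially compact for Kuratowski convergence. Apply Theorem~\ref{stability}, Lemma~\ref{helly} for the initial condition, and Proposition~\ref{barrier}.
\end{proof}

\subsection*{Smooth norms}
From now on $R:=\kappa_Nr$, and
\[
\mathcal Iu(x):=\min_{W_R(x)}u,\qquad\mathcal Ju(x):=\max_{W_R(x)}u .
\]
Note that $\{\mathcal Iu\le\lambda\}=\{u\le\lambda\}+W_R$.

Let $\p,\psi$ be smooth and elliptic, and consider the level set equation
\beq\label{visc}
v_t=F(\nabla v,D^2v),\qquad F(\zeta,X):=\psi(\zeta)\operatorname{tr}\big(D^2\p(\zeta)X\big).
\eeq
We use two known facts. First, bounded uniformly continuous viscosity sub- and supersolutions of \eqref{visc} obey the comparison principle \cite{CGG,GGIS}. Second, the viscosity solution with a bounded uniformly continuous datum is the distributional level set solution \cite[Sections~2.2 and~2.3]{CMNP19b}. By Remark~\ref{same}, it is therefore given by $S^0_t$.

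\begin{proposition}\label{viscosity}
Let $\p,\psi$ be smooth and elliptic, and let $u^0$ be bounded and uniformly continuous. Then $v(\cdot,t):=\mathcal IS^r_tu^0$ is a viscosity supersolution of \eqref{visc}.
\end{proposition}

\begin{proof}
Write $u_r(\cdot,t)=S^r_tu^0$. Let $g$ be smooth, and let $v-g$ have a local minimum at $(x_0,t_0)$, with $t_0>0$. We may assume $v=g=0$ at this point. In Steps 1--3 we suppose that $\nabla g\ne0$ and $g_t<F(\nabla g,D^2g)$ at $(x_0,t_0)$, and we derive a contradiction. Let $E:=\{u_r\le0\}$, with distance function $d$ and field $z$. Choose $p_0\in W_R(x_0)$ with $u_r(p_0,t_0)=0$.

\smallskip\noindent\textbf{Step 1: a smooth barrier.}
Let $g_2$ be the second order Taylor polynomial of $g$ at $(x_0,t_0)$, and set
\[
\tilde f(x,t):=-g_2(x,t)+\e\big(|x-x_0|^2+|t-t_0|^2\big)+\Lambda|x-x_0|^4 .
\]
We take $\e$ so small that $\tilde f_t>F(\nabla\tilde f,D^2\tilde f)$ at $(x_0,t_0)$. We then take $\Lambda$ large, and a short compact interval $J$ centred at $t_0$. Rescaling $x-x_0$ by $\Lambda^{1/3}$ shows that the sets $G(t):=\{\tilde f(\cdot,t)\le0\}$, $t\in J$, form a smooth family of smooth compact domains, arbitrarily close to $x_0$. So we may assume that
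\beq\label{touch}
v\ge-\tilde f+\tfrac\e2\big(|x-x_0|^2+|t-t_0|^2\big)
\eeq
on a neighbourhood of $\{(x,t):t\in J,\ x\in G(t)\}$. In particular, $v>0$ on the latter set, except at $(x_0,t_0)$.

Let $f(\cdot,t)$ be the signed $\pso$-distance from $G(t)$. Near $(x_0,t_0)$ it is smooth, satisfies $\psi(\nabla f)=1$, and is a smooth positive multiple of $\tilde f$. At $(x_0,t_0)$ the two functions therefore have the same $k_i$, and for some $\theta>0$
\beq\label{strict}
f_t>H_f+\theta .
\eeq
Since $v(\cdot,t_0)\le0$ on $W_R(p_0)$, \eqref{touch} shows that $x_0$ is a local minimum point of $\tilde f(\cdot,t_0)-\frac\e2|\cdot-x_0|^2$ on $W_R(p_0)$. By Lemma~\ref{second}, $1+Rk_i(x_0,t_0)>0$ for all $i$.

Set $b(\cdot,t):=\mathcal If(\cdot,t)$, which is $1$-Lipschitz with respect to $\pso$. Suppose that $(x,t)\in E$, $t\in J$ and $b(x,t)\le0$. Then $W_R(x)$ meets $G(t)$, and $v\le0$ on the intersection. So $t=t_0$ and the intersection is $\{x_0\}$. Thus $x_0$ is the only minimum point of $f(\cdot,t_0)$ on $W_R(x)$, and $x=T_R(x_0)$ by Lemma~\ref{second}. This applies in particular to $x=p_0$. We conclude that
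\beq\label{contact}
b\ge0\ \text{ on }E\cap(\R^N\times J),\qquad\text{with equality only at }(p_0,t_0).
\eeq
Proposition~\ref{dilation} applies. By \eqref{strict}, on a small neighbourhood $U\subset\R^N\times\operatorname{int}J$ of $(p_0,t_0)$, the function $b$ is smooth, $b_t$ is bounded, and
\beq\label{bsuper}
\Div_rz^b\le b_t-\theta .
\eeq

\smallskip\noindent\textbf{Step 2: moving the contact away from $E$.}
Let $\nu_\psi:=\nabla\psi(\nabla f(x_0,t_0))$. Fix $\de>0$ so small that $\{\pso(\cdot-p_0)\le\de\}\times\{t_0\}\subset U$ and $f(x_0-\de\nu_\psi,t_0)=-\de$. On $\R^N\times J$ define
\[
\Phi:=d+B(b),\qquad B(\beta):=\beta+\tfrac12\big(\sqrt{1+(\beta+\de)^2}-1\big).
\]
The function $B$ is increasing, $B(\beta)\ge\beta$ with equality only at $-\de$, and $B'(-\de)=1$. By \eqref{contact} and the Lipschitz bound on $b$, we have $\Phi\ge d+b\ge0$.

At $(p_0-\de\nu_\psi,t_0)$ we have $d\le\de$ and $b\le-\de$, so $\Phi$ vanishes there. At any zero of $\Phi$ we have $b=-\de$ and $d=\de$. By \eqref{contact}, the time is then $t_0$ and the nearest point of $E(t_0)$ is $p_0$. Thus $\{\Phi=0\}$ is contained in the open set
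\[
O:=\{(x,t)\in U:\ d>0,\ |(1-B'(b))\,b_t|<\theta/2\}.
\]
The sublevel sets of $\Phi$ are compact. Hence $\{\Phi\le\sigma\}\subset O$ for some $\sigma>0$.

\smallskip\noindent\textbf{Step 3: the contradiction.}
Let $q:=(\sigma-\Phi)_+^2$. By left continuity of $d$, we have $\iint q>0$. We use Lemma~\ref{chain} on $U$, with $P=\frac13(\sigma-\alpha-B(b))_+^3$, together with \eqref{bsuper}. For a.e.\ $t$ these give the two inequalities needed to bound the sum of the divergences, and Lemma~\ref{monotone}(i) shows that this sum, tested with $q$, is non-negative. Integrating in time,
\[
0\le\int\langle\Div_rz,q\rangle\,dt+\iint(b_t-\theta)\,q\le\iint\big((1-B'(b))\,b_t-\theta\big)q\le-\frac\theta2\iint q<0 .
\]
This is absurd. Hence $g_t\ge F(\nabla g,D^2g)$ at every touching point where $\nabla g\neq0$.

\smallskip\noindent\textbf{Step 4: vanishing gradient.}
We adapt an argument of Barles and Georgelin \cite{BG}. Let $\nabla g(x_0,t_0)=0$. We may assume that the minimum is strict. Then
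\[
v(x,t)-g(y,t)+j|x-y|^{2N+2}
\]
has local minimum points $(x_j,y_j,t_j)\to(x_0,x_0,t_0)$. Let $F_*$ be the lower semicontinuous envelope of $F$. It suffices to show that $g_t\ge F_*(\nabla g,D^2g)$ at $(y_j,t_j)$.

If $x_j\ne y_j$, then $\nabla g(y_j,t_j)\neq0$, and we apply the previous steps to $g(\cdot+y_j-x_j,\cdot)$ at $(x_j,t_j)$. If $x_j=y_j$, then $D^2g(y_j,t_j)\le0$, so $F_*\le0$ there. Apply Lemma~\ref{time} to a sublevel set of $u_r$. For small $s>0$, it provides $x$ with $|x-y_j|\le Cs^{1/(N+1)}$ and $v(x,t_j-s)\le v(y_j,t_j)$. Minimality then gives $g(y_j,t_j)-g(y_j,t_j-s)\ge-Cjs^2$. Hence $g_t(y_j,t_j)\ge0$.
\end{proof}

\subsection*{General norms}

\begin{proposition}\label{intertwine}
For arbitrary norms $\p,\psi$, every uniformly continuous $u^0$ and every $t\ge0$,
\[
S^0_t\mathcal Iu^0\le\mathcal IS^r_tu^0,\qquad S^r_t\mathcal Iu^0\le\mathcal IS^0_tu^0 .
\]
\end{proposition}

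\begin{proof}
For smooth elliptic norms and bounded data, the first inequality follows from Proposition~\ref{viscosity} and viscosity comparison. In general, we approximate the norms and truncate the datum. The radius $R$ does not depend on the norms, so Theorem~\ref{levelset}(iii) lets us pass to the limit on both sides.

Changing signs, we get $\mathcal JS^r_t\le S^0_t\mathcal J$. Every continuous $w$ satisfies $\mathcal J\mathcal Iw\le w\le\mathcal I\mathcal Jw$. Therefore
\[
S^r_t\mathcal Iu^0\le\mathcal I\mathcal JS^r_t\mathcal Iu^0\le\mathcal IS^0_t\mathcal J\mathcal Iu^0\le\mathcal IS^0_tu^0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{rate}]
Since $\mathcal Iu^0\ge u^0-\omega(R)$, we have
\[
S^r_tu^0\ge\mathcal IS^r_tu^0\ge S^0_t\mathcal Iu^0\ge S^0_tu^0-\omega(R).
\]
The opposite bound follows by replacing $u^0$ with $-u^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
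Apply the first inequality of Proposition~\ref{intertwine} to $u^0=\dist(\cdot,K)$, for a closed set $K\ne\emptyset$. Since $\{\mathcal Iu^0\le0\}=K+W_R$, Theorem~\ref{levelset}(ii) gives
\[
M^r_s(K)+W_R\subset\{S^0_s\mathcal Iu^0\le0\}=M^0_s(K+W_R).
\]
So if $E$ satisfies \eqref{inclusion} at scale $r$, then $E+W_R$ satisfies it at scale $0$. We conclude by Proposition~\ref{barrier}. The converse follows in the same way from the second inequality.
\end{proof}

\subsection*{Optimality}
We complete the proof of Theorem~\ref{main} with two examples. In both, $\omega(s)=s$, and we bound $u_r$ from below and $u$ from above by means of Theorem~\ref{levelset}(ii).

\smallskip\noindent\textbf{Example 1: the constant is at least $1$, for all $\p$ and $\psi$.}
Take $\nu$ with $\p(\nu)=1$, a vector $\xi\in\pa\p(\nu)$, and $u^0(x):=|x\cdot\nu|$. The hyperplane $\{u^0=0\}$ is a stationary superflow at scale $0$, with $z=\operatorname{sign}(x\cdot\nu)\,\xi$. Hence $u(0,t)\le0$ for all $t$.

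For $0<\lambda<r$, consider
\[
F(t):=\{|x\cdot\nu|\ge\lambda-\psi(\nu)t/(2r)\}.
\]
Its distance function satisfies $\pa_td=-1/(2r)$ on $\{d>0\}$. With $s:=w\cdot\nu$, choose
\[
\underline m(w):=w+r\operatorname{sign}(s)\,\xi,\qquad\overline m(w):=w-\min\{r,|s|\}\operatorname{sign}(s)\,\xi .
\]
Then $\underline\mu$ vanishes on $\{|x\cdot\nu|<r\}$, and $\overline\mu$ is at least the Lebesgue measure. By \eqref{marginals}, $F$ is a superflow at scale $r$. Thus $u_r(0,t)\ge\lambda$ for $t\ge2r^2/\psi(\nu)$, and so $\sup|u_r-u|\ge r$. By Remark~\ref{values}, this settles the case $N\le7$.

\smallskip\noindent\textbf{Example 2: the constant is at least the supremum in \eqref{kappa}.}
The idea is to let the end of a long cylinder recede, while the mobility keeps its side almost still. Write $x=(x',x_N)\in\R^n\times\R$. For $\e>0$, let
\[
\po(x):=\max\{|x'|,|x_N|\},\qquad\pso(x):=\max\{|x'|/\e,|x_N|\},\qquad u^0(x):=\max\{|x'|,x_N\}.
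\]
Define the decreasing function
\[
K_r(s):=\frac{(1+r/s)^n-(1-r/s)_+^n}{2r}\qquad(s>0).
\]
Fix $a\in(0,1)$, and set $\rho:=r/a$ and $k:=K_r(\rho)$. Take $\lambda>n/k$ and $c\in(n/\lambda,k)$. Choose $T>0$ with $\lambda-cT\ge\rho-kT$, and then $\e$ with $\lambda-\e cT\ge n/c$.

For the local motion, let
\[
E(t):=\{|x'|\le\lambda-\e ct,\ x_N\le\lambda-ct\}\quad\text{for }t\le T,
\]
and $E(t):=\emptyset$ afterwards. On $\{d>0\}$ we have $\pa_td=c$. The vector field $z:=(x'/\max\{|x'|,n/c\},1)$ belongs to $\pa\p(\nabla d)$ a.e.\ and satisfies $\dv z\le c$. So $E$ is a superflow at scale $0$ starting from $\{u^0\le\lambda\}$.

For the nonlocal motion, let
\[
F(t):=\{|x'|\ge\rho\}\cup\{x_N\ge\rho-kt\},\qquad d=\min\{(\rho-|x'|)/\e,\ \rho-kt-x_N\}_+ .
\]
The function $d$ is non-increasing in $|x'|$ and in $x_N$. Fix $t$. On the slice $\{x_N=l\}$, $d$ is constant on the disc $|x'|<\rho_l$, where
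\[
\rho_l:=\big(\rho-\e(\rho-kt-l)_+\big)_+\le\rho .
\]
On $\{d>0\}$, the derivative $\pa_td$ equals $-k$ in these discs and $0$ a.e.\ outside them. We select the maximum point in the slice $l=w_N-r$ and the minimum point in the slice $l=w_N+r$. Their horizontal components are
\[
\overline m'(w):=\begin{cases}\dfrac{\rho_l\,w'}{\rho_l+r}&\text{if }|w'|\le\rho_l+r,\\[2mm]w'-r\dfrac{w'}{|w'|}&\text{otherwise,}\end{cases}
\qquad
\underline m'(w):=\begin{cases}\dfrac{\rho_l\,w'}{\rho_l-r}&\text{if }|w'|<\rho_l-r,\\[2mm]w'+r\dfrac{w'}{|w'|}&\text{otherwise.}\end{cases}
\]
In the discs, $\overline\mu$ and $\underline\mu$ have densities $(1+r/\rho_l)^n$ and $(1-r/\rho_l)_+^n$. Hence $\Div_rz=-K_r(\rho_l)\le-k$ there. Outside the discs, $\underline\mu\le\mathcal L^N\le\overline\mu$, so $\Div_rz\le0$. Thus $F$ is a superflow at scale $r$ starting from $\{u^0\ge\rho\}$.

The point $(0,\lambda-cT)$ belongs to both $E(T)$ and $F(T)$. At this point and at time $T$, we therefore have $u_r-u\ge\rho-\lambda$. As $\lambda\searrow n/k$, this quantity tends to
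\[
\rho-\frac n{K_r(\rho)}=r\Big(\frac1a-\frac{2n}{(1+a)^n-(1-a)^n}\Big).
\]
Since $a\in(0,1)$ is arbitrary, the two examples prove that $\kappa_N$ is optimal.\qed

\begin{remark}
The radius in Theorem~\ref{transfer} is also optimal, since a smaller one would improve \eqref{rate}. The mobilities in Example~2 are $\p$-regular, so assuming $\p$-regularity does not lower the constant. For $N\ge8$ and one fixed pair $(\p,\psi)$, such as the Euclidean one, the best constant in \eqref{rate} lies in $[1,\kappa_N]$; we have not determined it.
\end{remark}

\end{document}
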